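# The phase diagram of the $L^p$-error of the NPMLE in monotone binary regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a monotone binary regression function with slope of order $\delta_n$, the limit law of the $L^1$-error of the nonparametric maximum likelihood estimator (NPMLE) is known if $n\delta_n^2\to\infty$ or $n\delta_n^2\to0$. We determine the limit law of the $L^p$-error for every $p\in[1,\infty)$ and in every regime of $\delta_n$, including fixed regression functions, without assuming a continuous derivative. For $p<2$, a family of Brownian functionals joins the two known regimes. For $p=2$, the limit is always normal. For $p>2$, the transition occurs at a different slope, and a non-normal boundary law appears. We also find the exact smoothness needed for the classical explicit centering: for a fixed function, the critical Hölder exponent of the derivative is $1/4$. Finally, asymptotic normality of the $L^1$-error is shown to need no regularity at all.

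## 1 Introduction

The $L^1$-error of the NPMLE in monotone binary regression is asymptotically normal if the regression function is steep and smooth. It has a non-normal limit if the function is flat. Kieffer and Rohde (2025), hereafter KR, placed both cases in one triangular array with slope of order $\delta_n$. Their Theorem 4.3 gives the first behavior for $n\delta_n^2\to\infty$ and the second for $n\delta_n^2\to0$. They left open the limit at the transition and the extension to $p>1$. This article solves both problems and determines how much smoothness such theorems need.

### 1.1 State of the art

Asymptotic normality of the $L^1$-error goes back to Groeneboom (1985) and Groeneboom, Hooghiemstra and Lopuhaä (1999) for densities, and to Durot (2002) for regression. Kulikov and Lopuhaä (2005) extended the density result to $p<5/2$. For larger $p$ they had to remove the boundary from the loss. Durot (2007) treated a general model for $p<5/2$, with a derivative that is bounded away from zero and Hölder continuous with exponent above $3/4$. She expected that this exponent could be lowered. Random designs are covered by Durot (2008).

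For the uniform density, Groeneboom and Pyke (1983) proved a central limit theorem for the $L^2$-error on a logarithmic scale. KR obtained the pointwise limit in all regimes of $\delta_n$, and the two $L^1$-limits described above. We know of no limit law for the full $L^p$-error with $p\ge5/2$, nor for the transitions described below.

### 1.2 The weak-feature-impact scenario and an extension

We observe $n$ independent copies of $(X,Y)$ with $P(Y=1\mid X)=\Phi_n(X)$, where $\Phi_n$ is nondecreasing. The feature $X$ has distribution function $F$ and a continuous positive density $p_X$ on $[-T,T]$. At the design points, the NPMLE $\hat\Phi_n$ is the isotonic regression of the labels. As in KR, it is extended to a right-continuous step function that vanishes to the left of the smallest design point. For a continuous weight $w>0$, we study
$$L_n=\int_{-T}^T|\hat\Phi_n-\Phi_n|^p\,w\,dx=\int_0^1|\hat\lambda_n-\lambda_n|^p\,\omega\,du .$$
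Here $\lambda_n=\Phi_n\circ F^{-1}$, $\hat\lambda_n=\hat\Phi_n\circ F^{-1}$ and $\omega=(w/p_X)\circ F^{-1}$. On this scale the design is uniform.

**Assumption (A).** We have $\lambda_n=\lambda_n(0)+\delta_n\Lambda_n$, where $\delta_n\ge0$ has a finite limit, $\Lambda_n$ is nondecreasing, and $\Lambda_n\to\Lambda$ in total variation norm. The $\lambda_n$ converge to a function $\lambda$ with $0<\lambda(0)\le\lambda(1)<1$. With $b=\Lambda'$:

- if $p=1$, then $b>0$ almost everywhere;
- if $p>1$, then the $\Lambda_n$ have a common Lipschitz constant and $\Lambda$ is not constant.

This covers the scenario $\Phi_n=\Phi_0(\delta_n\,\cdot)$, $\delta_n\to0$, of KR whenever $\Phi_0$ is $C^1$ near zero with $\Phi_0'(0)>0$. If $\Phi_0$ is $C^\beta$ and its first non-vanishing derivative at zero has order $\beta$, then (A) holds with $\delta_n^\beta$ in place of $\delta_n$. Fixed functions correspond to $\delta_n=1$. For $p=1$ they may have jumps and a singular part.

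### 1.3 Overview of the results

Theorem 3.1 gives the following limits of the normalized error. The laws $\mathcal L_\zeta$ and $\mathcal R$ are defined in Section 3.

| Exponent | Critical order of $\delta_n$ | Below | At | Above |
|---|---|---|---|---|
| $1\le p<2$ | $n^{-1/2}$ | $\mathcal L_0$ | $\mathcal L_\zeta$ | normal |
| $p=2$ | $n^{-1/2}(\log n)^{3/2}$ | normal | normal | normal |
| $2<p<5/2$ | $n^{(2p-5)/(2p-2)}$ | $\mathcal R$ | $\mathcal R$ + normal | normal |
| $p=5/2$ | $1$ | $\mathcal R$ | $\mathcal R$ + normal | – |
| $p>5/2$ | none | $\mathcal R$ | – | – |

There are two further results.

- If $\Phi_0'$ is $\alpha$-Hölder, the classical explicit centering is valid when $n^{1-4\alpha}\delta_n^{2+4\alpha}\to0$. This condition is sharp (Theorem 3.3).
- For $p=1$, asymptotic normality holds for arbitrary monotone $\Phi_n$ that are not flat at scale $n^{-1/2}$ on any fixed interval (Theorem 3.4).

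The proofs do not use the inverse process. A concentration inequality valid for all monotone functions (Proposition 2.3) lets us discard irregular points, and a second-order Cameron–Martin expansion gives the centering. Section 2 collects the tools, Section 3 states the results, and Section 4 discusses them. Sections 5–8 and the Appendix contain the proofs.

## 2 Notation and preliminaries on the NPMLE

Let $u_1<\dots<u_n$ be the ordered design on the uniform scale, with labels $Y_{(i)}$, and put $u_0=0$, $u_{n+1}=1$. We write $\nu(I)$ for the number of design points in $I$, and $P^X$, $E^X$ for conditioning on the design. Further,
$$e_n=\hat\lambda_n-\lambda_n,\qquad L_n(G)=\int_G|e_n|^p\omega,\qquad s_n^2=\lambda_n(1-\lambda_n),\qquad s^2=\lambda(1-\lambda).$$
The left derivative of the greatest convex minorant of $f$ is $f^{*,\ell}$, and $W$ is two-sided Brownian motion. The symbol $\|\cdot\|_q$ is the $L^q(P)$-norm. Constants $c,C>0$ may change from line to line, and $n$ is always large.

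The relevant scales, with the index $n$ suppressed, are
$$N=n\delta_n^2,\qquad h=(N\vee8)^{-1/3},\qquad m=nh,\qquad r=m^{-1/2},\qquad d=r^ph^{1/2}.$$
We have $\delta_nh\le r\le Cn^{-1/3}$, and $\delta_nh=r=(\delta_n/n)^{1/3}$ if $N\ge8$. We call $\mathcal B=[h,1-h]$ the *bulk* and the two remaining intervals the *edges*.

Let $\hat y$ be the isotonic regression of $y\in\mathbb R^n$, and let $S_l$ be the partial sums of $y$. The max-min formula and the switch relation (Robertson, Wright and Dykstra, 1988, Chapter 1) read
$$\hat y_i=\max_{a\le i}\min_{a'\ge i}\frac{S_{a'}-S_{a-1}}{a'-a+1},\qquad \hat y_i\le v\iff\min_{l\ge i}(S_l-vl)\le\min_{l<i}(S_l-vl).\tag{2.1}$$
The next two lemmas are standard in substance; compare Zhang (2002) for the second. The Appendix proves them and Proposition 2.3.

**Lemma 2.1.** *Put $\hat y_0=-\infty$ and $\hat y_{n+1}=\infty$.*

*(i) For $a<i<a'$ we have $\hat y_i=(z_i\vee\hat y_a)\wedge\hat y_{a'}$, where $z$ is the isotonic regression of $y_{a+1},\dots,y_{a'-1}$.*

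*(ii) If $y_j$ is changed by $t$, the changes $\Delta_i$ of $\hat y_i$ satisfy $\sum_i|\Delta_i|=|t|$. Moreover, $|\Delta_i|$ is nondecreasing for $i\le j$ and nonincreasing for $i\ge j$. If $\Delta_i\neq0$, the old and new values at $i$ lie between the old and new values at $j$.*

Let $\hat\lambda^J$ be the NPMLE computed from the observations in an interval $J$. By (i), for intervals $J\subset J'$ and points $u_-<u<u_+$ in $J$,
$$\hat\lambda^{J'}(u_-)<\hat\lambda^{J'}(u)<\hat\lambda^{J'}(u_+)\quad\Longrightarrow\quad\hat\lambda^{J}(u)=\hat\lambda^{J'}(u).\tag{2.2}$$

**Lemma 2.2.** *For $u<u'$ in $J$ and $x>0$, each of the events $\{\hat\lambda^J(u)>\lambda_n(u')+x\}$ and $\{\hat\lambda^J(u')<\lambda_n(u)-x\}$ has $P^X$-probability at most $\exp(-2\nu((u,u'])x^2)$. Each has probability at most $\exp(-n(u'-u)x^2/2)$.*

Apply this at distance $h\wedge u\wedge(1-u)$ on both sides of $u$. If the $\Lambda_n$ are uniformly Lipschitz, or if $N$ is bounded, we obtain
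$$\|e_n(u)\|_q\le C_q\big(1+n(h\wedge u\wedge(1-u))\big)^{-1/2}.\tag{2.3}$$

Let $\bar e(u)$ be the largest value of $|e_n(u)|$ that can be produced from the first $n-1$ observations by adding one arbitrary observation or none.

**Proposition 2.3.** *For every nondecreasing $\lambda_n$ and every Borel set $G\subset[0,1]$,*
$$\|L_n(G)-EL_n(G)\|_4\le Cn^{-1/2}\Big(\int_GE\,\bar e(u)^{8(p-1)}\,du\Big)^{1/8},$$
*where $C$ depends only on $p$ and $\sup\omega$. For $p=1$ the right-hand side is $Cn^{-1/2}|G|^{1/8}$. If $[u-2t,u+2t]\subset[0,1]$, then*
$$\|\bar e(u)\|_q\le\lambda_n(u+2t)-\lambda_n(u-2t)+C_q(nt)^{-1/2}.\tag{2.4}$$

Let $\mathcal D_n$ be the event that $|\nu(I)-n|I||\le3(\sqrt{n|I|}\log n+\log^2n)$ for all intervals $I\subset[0,1]$. Bernstein's inequality and a union bound over intervals with endpoints in $n^{-1}\mathbb Z$ give $P(\mathcal D_n^c)\le e^{-c\log^2n}$.

We use three published results.

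**(F1)** (Sakhanenko, 1985.) Let $q>2$. Independent centered variables $\varepsilon_j$ can be coupled with independent centered normal variables $\varepsilon_j'$ of the same variances so that $E\max_l|\sum_{j\le l}(\varepsilon_j-\varepsilon'_j)|^q\le C_q\sum_jE|\varepsilon_j|^q$.

**(F2)** (Chen and Shao, 2004, Theorem 2.6.) If $(V_j)$ is centered and $k$-dependent with $\operatorname{Var}\sum V_j=1$, the Kolmogorov distance of $\sum V_j$ from $\mathcal N(0,1)$ is at most $75(10k+1)^2\sum E|V_j|^3$.

**(F3)** (Sparre Andersen and Spitzer; Abramson and Pitman, 2011, Theorem 1, which allows ties.) Split $k$ i.i.d. variables into blocks whose lengths are the cycle lengths of an independent uniform permutation of $k$ elements. Replace each entry by its block mean and sort. The result has the law of the isotonic regression of the $k$ variables. The number of cycles is distributed as a sum of independent Bernoulli$(1/j)$ variables, $j\le k$. The expected number of cycles of length $\ell\le k$ is $1/\ell$.

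## 3 Limit laws of the $L^p$-error

### 3.1 The phase diagram

Three objects occur in the limits. The first describes the bulk. The process $\xi(t)=(W(\cdot)+(\cdot)^2/2)^{*,\ell}(t)-t$ is stationary, and we set
$$\kappa_p=\int_{\mathbb R}\operatorname{Cov}(|\xi(0)|^p,|\xi(t)|^p)\,dt,\qquad \tau^2=\kappa_p\int_0^1\omega^2s^{(4p+2)/3}\,b^{2(p-1)/3}\,du .$$
By Lemma 5.3 below, $0<\tau<\infty$.

The second arises if $N\to\zeta<\infty$, in which case $s$ is constant. With $\mathbb Y_\zeta(u)=sW(u)+\sqrt\zeta\int_0^u\Lambda$ on $[0,1]$, put
$$\mathcal L_\zeta=\int_0^1\big|\mathbb Y_\zeta^{*,\ell}-\sqrt\zeta\,\Lambda\big|^p\omega\,du .$$
Up to a linear term, $\mathbb Y_\zeta$ is the process behind the pointwise limit of KR.

The third describes the edges. Take independent Bernoulli$(\theta)$ variables $\eta_i$ and standard exponential variables $E_i$, and put
$$z_i^\infty=\max_{a\le i}\inf_{a'\ge i}\frac{\eta_a+\dots+\eta_{a'}}{a'-a+1}\le\theta,\qquad R(\theta)=\sum_{i\ge1}E_i(\theta-z_i^\infty)^p .$$
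With an independent copy $R'$ of $R$, let
$$\mathcal R=\omega(0)\big(\lambda(0)^pE_0+R(\lambda(0))\big)+\omega(1)R'(1-\lambda(1)).$$
For $p>2$ this variable has finite mean. It is positive and not constant, so it is not normal. Finally, let $\gamma_j=\omega(j)s^2(j)$ for $j=0,1$, and let $Z$ be standard normal and independent of $\mathcal R$.

**Theorem 3.1.** *Assume (A).*

*(i) Let $1\le p<2$.*

- *(a) (Fast and intermediate regime) If $N\to\zeta\in[0,\infty)$, then $n^{p/2}L_n\to\mathcal L_\zeta$ in law, and the means converge.*
- *(b) (Slow regime) If $N\to\infty$, then $(L_n-EL_n)/d\to\tau Z$ in law.*

*(ii) Let $p=2$. For every sequence $(\delta_n)$,*
$$\frac{n(L_n-EL_n)}{\sqrt{v_n}}\to Z\ \text{ in law},\qquad v_n=\tau^2N^{1/3}+\tfrac32(\gamma_0^2+\gamma_1^2)\log n .$$

*(iii) Let $p>2$ and $\rho_n=nd=n^{1-p/2}(N\vee8)^{(p-1)/6}$.*

- *(a) If $\rho_n\to\rho\in[0,\infty)$, then $n(L_n-EL_n)\to\mathcal R-E\mathcal R+\rho\tau Z$ in law.*
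- *(b) If $\rho_n\to\infty$, then $(L_n-EL_n)/d\to\tau Z$ in law.*

Every sequence $(\delta_n)$ has a subsequence covered by one of these cases. For a fixed function, $\rho_n=n^{(5-2p)/6}$. This recovers the threshold $5/2$ of Kulikov and Lopuhaä (2005) and gives the limit at and beyond it. For $p=1$ we have $d=n^{-1/2}$, and $\tau$ does not involve $b$.

The laws $\mathcal L_\zeta$ join the two regimes of KR continuously.

**Corollary 3.2 (Continuity).** *Let $1\le p<2$, and fix $\Lambda$ as in (A) and a constant $s$. Then $\mathcal L_\zeta\to\mathcal L_0$ in law as $\zeta\to0$, and $\zeta^{-(p-1)/6}(\mathcal L_\zeta-E\mathcal L_\zeta)\to\tau Z$ in law as $\zeta\to\infty$.*

### 3.2 The explicit centering

Now let $\Phi_n=\Phi_0(\delta_n\,\cdot)$ with $\delta_n\to\delta_\infty\in[0,\infty)$. Assume that $\Phi_0$ is $C^1$ with $\Phi_0'>0$ on a neighborhood of $\delta_\infty[-T,T]$. Define
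$$\mu_n=E|\xi(0)|^p\int_{-T}^T\Big(\frac{\Phi_n(x)(1-\Phi_n(x))\,\Phi_0'(\delta_nx)}{p_X(x)}\Big)^{p/3}w(x)\,dx$$
and
$$a_n=r^p\mu_n+\begin{cases}0,&p<2,\\ (\gamma_0+\gamma_1)(\log n)/(2n),&p=2,\\ E\mathcal R/n,&p>2.\end{cases}$$
Since $4^{-1/3}\xi(0)$ has the Chernoff distribution, this is the centering of KR when $p=1$ and $w=1$.

**Theorem 3.3.** *Let $0<\alpha\le1$ and consider the condition*
$$n^{1-4\alpha}\,\delta_n^{2+4\alpha}\to0.\tag{3.1}$$

*(i) Suppose that $\Phi_0'$ is $\alpha$-Hölder, that $p_X$ and $w$ are Hölder with some exponent above $1/4$, and that (3.1) holds. Then $a_n$ may replace $EL_n$ in Theorem 3.1 (i)(b), (ii) and (iii).*

*(ii) Let $1\le p<2$ and $N\to\infty$, and suppose that (3.1) fails. Take the uniform design on $[-\frac12,\frac12]$ and $w=1$. Then there is a $\Phi_0$ as above, with $\alpha$-Hölder derivative, such that $\limsup(EL_n-a_n)/d>0$.*

For a fixed function, (3.1) holds exactly when $\alpha>1/4$. So in this model $1/4$ is the optimal replacement for the exponent $3/4$ of Durot (2007). If $\delta_n\to0$, then $\alpha=1/4$ suffices.

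Theorem 4.3 (i) of KR is stated without a restriction on the Hölder exponent. Part (ii) shows that one is needed: for $\alpha<1/4$ and $\delta_n=1/\log n$, their centering can fail.

### 3.3 Normality without regularity

**Theorem 3.4.** *Let $p=1$. Let $\lambda_n$ be arbitrary nondecreasing functions with values in a fixed compact subset of $(0,1)$. Suppose that $\sqrt n(\lambda_n(u')-\lambda_n(u))\to\infty$ for all $u<u'$. Then $\sigma_n^2=n\operatorname{Var}L_n$ is bounded, and the bounded Lipschitz distance between the law of $\sqrt n(L_n-EL_n)$ and $\mathcal N(0,\sigma_n^2)$ tends to zero.*

This applies to every fixed strictly increasing function with values in $(0,1)$, even a singular one. It also applies in the slow regime of KR if $\Phi_0$ is differentiable only at zero, with $\Phi_0'(0)>0$.

## 4 Further statistical implications and open problems

**Testing for a feature effect.** For $p=1$ and $w=p_X$ we have $\mathcal L_0=s(W(1)-2\min_{[0,1]}W)$. By Pitman (1975), this is $s$ times a $\chi_3$ variable. Hence the test of KR has an explicit critical value.

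Its local power follows from the proof of Theorem 3.1 (i)(a). If $N\to\zeta$, then $\sqrt n\int|\hat\Phi_n-\Phi_0(0)|\,dP_X$ converges in law to $\mathbb Y(1)-2\min_{[0,1]}\mathbb Y$, where $\mathbb Y(u)=sW(u)+\sqrt\zeta\,\Phi_0'(0)\int_0^uF^{-1}$.

**What remains open.** Outside (A), we prove neither convergence of $\sigma_n^2$ in Theorem 3.4 nor a positive lower bound for it. Fixed functions with flat pieces are covered for $p>1$, but not for $p=1$. For $p>1$ we have not removed the Lipschitz condition. The bootstrap problem posed by KR is not addressed here.

## 5 Auxiliary results on the local behavior

Fix $C_0\ge1$. A nondecreasing function $g$ is *$k$-regular* if $C_0^{-1}\le g(t)/t\le C_0$ for $0<|t|\le k$. For $s\in[C_0^{-1},C_0]$, let $\Xi^J=\Xi^J(s,g)$ be the left derivative at $0$ of the greatest convex minorant on $J$ of
$$\mathbb Y(t)=sW(t)+\int_0^tg .$$
Here $J$ is a compact interval, or $J=\mathbb R$ and $g(\pm\infty)=\pm\infty$. By Brownian scaling, for constants $s,b>0$,
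$$\big(sW(\cdot)+b(\cdot)^2/2\big)^{*,\ell}(t)-bt\ \overset{d}{=}\ (s^2b)^{1/3}\,\xi\big((b/s)^{2/3}t\big)\quad\text{as processes}.\tag{5.1}$$

If $N\to\infty$, put $K=\lceil\log N\rceil$ and
$$g_u(t)=\frac{\lambda_n(u+ht)-\lambda_n(u)}{r},\qquad e_u^J=\frac{\hat\lambda^{u+hJ}(u)-\lambda_n(u)}{r}.$$
Call $u$ *regular* if $[u-2Kh,u+2Kh]\subset[0,1]$ and $g_u$ is $2K$-regular. We take $C_0$ so large that $s_n\ge C_0^{-1}$.

**Lemma 5.1.** *Let $k\ge1$ and $J\supset[-k,k]$, and let $g$ be $k$-regular.*

*(i) We have $P(|\Xi^J|>x)\le Ce^{-cx^2}$ and $P(\Xi^J\ne\Xi^{[-k,k]})\le Ce^{-ck^2}$. If $k\le K$ and $u$ is regular, the same bounds hold for $e_u^J$ under $P^X$ on $\mathcal D_n$.*

*(ii) Let $J$ be compact, and let $M_\pm$ be the minima of $\mathbb Y(t)-vt$ over $J\cap\{\pm t\ge0\}$. Then $P(|M_+-M_-|\le\varepsilon)\le C(\varepsilon(1+|v|))^{9/10}$.*

*Proof.* (i) Let $\chi=\mathbb Y^{*,\ell}$ on $J$. The max-min formula and the bound $P(\sup_{l\ge a}W(l)/l>x)\le e^{-ax^2/2}$ give, for $t<t'$,
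$$P(\chi(t)>g(t')+x)\vee P(\chi(t')<g(t)-x)\le e^{-c(t'-t)x^2}.\tag{5.2}$$
Using the pairs $(0,1)$ and $(-1,0)$ proves the first bound.

Now let $k$ be large. Outside an event of probability $Ce^{-ck^2}$ we have $|\chi(0)|\le k/(10C_0)$ and
$$\chi(k/2)\ge g(k/4)-\frac{k}{10C_0}>\frac{k}{10C_0}.$$
Likewise $\chi(-k/2)<-k/(10C_0)$. For $v$ near $\chi(0)$, all minimizers of $\mathbb Y(t)-vt$ then lie in $[-k/2,k/2]$. The switch relation gives $\Xi^J=\Xi^{[-k,k]}$.

For the NPMLE on $\mathcal D_n$, Lemma 2.2 gives (5.2) in the rescaled variables whenever $t'-t\ge1/4$. The same argument applies, with (2.2) for the last step.

(ii) The two minima are independent, so it suffices to bound $P(M_+\in I)$ for intervals $I$ of length $2\varepsilon$. Put $\eta=(1+|v|)^{-2}$.

The minimum over $t\ge\eta$ is $sW(\eta)$ plus an independent variable, so its density is at most $C\eta^{-1/2}$. The same density bound holds for $\min_{[0,\eta]}sW$. Since $\int_0^\eta(g-v)^2\le C$, the Cameron–Martin density of the drift on $[0,\eta]$ has bounded moments of every order. By Hölder's inequality, the minimum over $[0,\eta]$ lies in $I$ with probability at most $C(\varepsilon\eta^{-1/2})^{9/10}$. ∎

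By (i), the $L^q$-distance between $|\Xi^J|^p$ and $|\Xi^{[-k,k]}|^p$ is at most $Ce^{-ck^2}$ for every fixed $q$, and similarly for $e_u^J$. By (ii), applied to rational $v$, the minorant is almost surely differentiable at $0$.

The next proof combines a strong approximation with anti-concentration of minima, an idea taken from Han and Kato (2022).

**Lemma 5.2.** *Let $N\to\infty$ and $M_n(u)=E|\Xi^{[-K,K]}(s_n(u),g_u)|^p$. Uniformly in regular $u$,*
$$E^X|e_u^{[-K,K]}|^p=M_n(u)+O(N^{-1/5})\ \text{ on }\mathcal D_n,\qquad r^{-p}E|e_n(u)|^p=M_n(u)+O(N^{-1/5}).$$

*Proof.* Fix a design in $\mathcal D_n$ and $|v|\le K$. Let $u_i\le u<u_{i+1}$. For the indices $l$ of the cumulative sum diagram of the window $u+h[-K,K]$, define
$$Z_l=r\sum_{j=i+1}^l\big(Y_{(j)}-\lambda_n(u)-rv\big),\qquad t_l=r^2\sum_{j=i+1}^l\frac{s_n^2(u_j)}{s_n^2(u)},$$
with signed sums for $l<i$. By (2.1), $e_u^{[-K,K]}\le v$ if and only if $\min_{l\ge i}Z_l\le\min_{l<i}Z_l$.

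We have $s_n^2(u_j)/s_n^2(u)=1+O(Kr)$. On $\mathcal D_n$, therefore, $t_l$, $r^2(l-i)$ and $(u_l-u)/h$ differ by $O(r\log^2n)$. Since $g_u$ is monotone and $O(K)$ on the window, integration by parts gives
$$E^XZ_l=\int_0^{t_l}(g_u-v)+O(r\log^3n).$$

Apply (F1) on both sides of $i$ with a large $q$, and recall that $r\le Cn^{-1/3}$. This yields a Brownian motion with
$$\max_l|Z_l-E^XZ_l-s_n(u)W(t_l)|\le n^{-3/10}$$
outside an event of probability $O(1/n)$.

The $t_l$ have mesh $O(r^2)$ and span an interval $J$ with $[-K/2,K/2]\subset J\subset[-2K,2K]$. By the modulus of continuity of $W$, the two discrete minima are within $3n^{-3/10}$ of $M_+$ and $M_-$, again outside an event of probability $O(1/n)$. Since $\Xi^J\le v$ if and only if $M_+\le M_-$, Lemma 5.1 (ii) gives
$$|P^X(e_u^{[-K,K]}\le v)-P(\Xi^J\le v)|\le Cn^{-1/4}.$$

Integrate over $|v|\le K$. Lemma 5.1 (i) controls the tails and the changes of window. As $n\ge cN$ and $P(\mathcal D_n^c)\le e^{-c\log^2n}$, both assertions follow. ∎

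**Lemma 5.3.** *We have $0<\kappa_p<\infty$.*

*Proof.* By Lemma 5.1 (i), the covariances are $O(e^{-ct^2})$. So $\kappa_p$ is finite and equals $\lim_{x\to\infty}x^{-1}\operatorname{Var}\int_0^x|\xi|^p$.

Fix $\ell>1$. Let $D_j$ be the Cameron–Martin density for adding $-(t-2j\ell)1_{\{|t-2j\ell|\le\ell\}}$ to the derivative of the drift. The $D_j$ are i.i.d. with mean one and finite variance. Put $\Gamma(t)=\operatorname{Cov}(|\xi(t)|^p,D_0)$. Bessel's inequality and stationarity give
$$\kappa_p\ge\frac{(\int\Gamma)^2}{2\ell\operatorname{Var}D_0}.$$

Now $\Gamma(t)$ is the change in $E|\xi(t)|^p$ when the drift derivative $t$ is replaced by the nondecreasing function $t1_{\{|t|>\ell\}}$. With constants independent of $\ell$:

- $\Gamma\ge-C$ everywhere;
- $|\Gamma(t)|\le Ce^{-c(|t|-\ell)^2}$ for $|t|\ge\ell+1$, by Lemma 5.1 (i) at the point $t$;
- $\Gamma(t)\ge(|t|-C)_+^p-C$ for $|t|\le\ell-1$, because by (5.2) the slope at $t$ has bounded absolute mean under the new drift.

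Hence $\int\Gamma\ge c\ell^{p+1}-C\ell>0$ for large $\ell$. ∎

## 6 Proof of Theorem 3.1 and Corollary 3.2

Let $\mathcal G_n$ be generated by the design and the labels at design points outside $\mathcal B$.

**Claim I.** *If $N\to\infty$, then $T_n=(L_n(\mathcal B)-EL_n(\mathcal B))/d$ satisfies $E[e^{ixT_n}\mid\mathcal G_n]\to e^{-x^2\tau^2/2}$ in $L^1$ for every $x$.*

*Proof of Claim I. Step 1: a set of regular points.* Fix a small $\varepsilon>0$. By the theorems of Egorov and Lusin, there is a compact set $A\subset(0,1)\cap\{b>0\}$ with $|\{b>0\}\setminus A|\le\varepsilon$ on which $b$ is continuous and the difference quotients of $\Lambda$ converge uniformly.

Let $\eta_n$ be the total variation of $\Lambda_n-\Lambda$. Let $A_n$ consist of the points of $A$ at which all difference quotients of $\Lambda_n-\Lambda$ are at most $\sqrt{\eta_n}$ in modulus. The weak-type maximal inequality gives $|A\setminus A_n|\le C\sqrt{\eta_n}\to0$. Since $Kh\to0$,
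$$\sup_{u\in A_n}\ \sup_{0<|t|\le2K}|g_u(t)/t-b(u)|\to0.\tag{6.1}$$
So all points of $A_n$ are regular, with $C_0$ depending on $A$.

*Step 2: the remaining points.* Note that $d=n^{-1/2}r^{p-1}$. For $p>1$, (2.4) with $t=h/2$ gives $\|\bar e(u)\|_q\le C_qr$ on $\mathcal B$. By Proposition 2.3, for every $p\ge1$ the set $(\mathcal B\cap\{b>0\})\setminus A_n$ contributes at most $C\varepsilon^{1/8}+o(1)$ to $T_n$ in $L^4$. Here $C$ does not depend on $A$.

The set $\{b=0\}$ is null if $p=1$. If $p>1$, then (2.4) with $t=xh$ gives
$$\|\bar e(u)\|_q/r\le\int_{-2x}^{2x}\Lambda_n'(u+hy)\,dy+C_qx^{-1/2}.$$
As $\Lambda_n'\to b$ in $L^1$, the integral tends to zero in measure on $\{b=0\}$. Let $n\to\infty$ and then $x\to\infty$. By bounded convergence and Proposition 2.3, this set contributes $o(1)$.

*Step 3: localization.* Put $\psi(u)=|e_u^{[-K,K]}|^p$ and
$$S_n=h^{-1/2}\int_{A_n}(\psi-E^X\psi)\,\omega\,du .$$
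Since $h^{-1/2}N^{-1/5}\to0$, Lemmas 5.1 and 5.2 show that
$$(L_n(A_n)-EL_n(A_n))/d=S_n+o_P(1).$$
Given the design, $S_n$ is independent of the labels outside $\mathcal B$.

*Step 4: the variance.* Take any sequence of designs in $\mathcal D_n$. Then
$$\operatorname{Var}^XS_n=\int_{A_n}\int 1_{A_n}(u+ht)\operatorname{Cov}^X(\psi(u),\psi(u+ht))\,\omega(u)\,\omega(u+ht)\,dt\,du .$$
Estimators on disjoint windows are conditionally independent. By Lemma 5.1 (i), the covariance is therefore $O(e^{-ct^2})$.

Let $x_n\in A_n$ tend to $u\in A$. Consider the cumulative sum diagram of the variables $Y_{(j)}-\lambda_n(x_n)$ on the window $x_n+h[-k,k]$, with the axes scaled by $r^2$ and $r$. By (6.1) and Donsker's theorem for triangular arrays, it converges in law to $s(u)W(t)+b(u)t^2/2$. The slopes of the convex minorants converge at points of differentiability of the limit, and each fixed point is almost surely such a point.

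Letting $k\to\infty$ and using Lemma 5.1 (i), we see that for each $t$ the covariance converges to that of the $p$th absolute power of the process (5.1). By compactness of $A$, this holds uniformly over $u\in A_n$ with $u+ht\in A_n$. Also $1_{A_n}(u+ht)\to1$ in measure on $A$. Dominated convergence gives $\operatorname{Var}^XS_n\to\tau_A^2>0$, where $\tau_A^2$ is $\tau^2$ with the integral restricted to $A$.

*Step 5: normality.* Split the integral defining $S_n$ into intervals of length $h$. This gives $O(1/h)$ summands that are $(2K+2)$-dependent, each with third absolute moment $O(h^{3/2})$. The bound in (F2) is $O(K^2h^{1/2})\to0$. Letting $\varepsilon\to0$ proves the claim. ∎

We next treat the edges for $p\ge2$. Let $1\le k\le m/2$ and $\theta=\lambda_n(0)$. Let $z$ be the isotonic regression of $Y_{(1)},\dots,Y_{(k)}$, and put
$$f_0=\theta^p,\qquad f_i=(\theta-z_i)_+^p,\qquad Q=n\sum_{i=0}^kf_i\int_{u_i}^{u_{i+1}}\omega .$$
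The $f_i$ are nonincreasing in $i$. By the proof of Lemma 2.2, $\|f_i\|_q\le C_qi^{-p/2}$ for $i\ge1$, also conditionally on the design.

The right edge is handled by the reflection $(u,Y)\mapsto(1-u,1-Y)$. The reflected estimator is left-continuous. So the counterpart of $Q$ is $Q'=n\sum_{i=1}^kf_i\int_{u_{i-1}}^{u_i}\omega$, in the reflected quantities. All arguments for $Q$ apply to $Q'$.

**Claim II.** *We have*
$$E|nL_n([0,h])-Q|\le C\Big(k^{1-p/2}+\int_k^mx^{-p/2}dx+(k/m)^{3/2}\Big).$$

*Proof of Claim II.* Put $t=k/n$. By (2.3), the interval $[2t,h]$ contributes at most the integral term. On $[0,2t]$,
$$|\lambda_n-\theta|\le C\delta_nt\le Ck^{-1/2}(k/m)^{3/2}.\tag{6.2}$$
By (2.3), replacing $\lambda_n$ by $\theta$ there costs at most $C\delta_nt\int_0^{2k}(1+x)^{-(p-1)/2}dx\le C(k/m)^{3/2}$.

The event $\{t/2\le u_k,\ u_{k+1}\le2t\}$ fails with probability at most $Ce^{-ck}$. By the Cauchy–Schwarz inequality and (2.3), its complement contributes no more than the stated bound.

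On this event, put $y=\hat\lambda_n(u_{k+1})-\theta$. Lemma 2.1 (i) gives $\hat\lambda_n(u_i)-\theta=(z_i-\theta)\wedge y$ for $1\le i\le k$. For real $x,y$ we have $\big||x\wedge y|^p-x_-^p\big|\le|y|^p$. Moreover, $|y|$ and the values of $|\hat\lambda_n-\theta|$ on $[u_{k+1},2t]$ are bounded by
$$y^*=|\hat\lambda_n(t/2)-\theta|+|\hat\lambda_n(2t)-\theta|.$$
The remaining error is thus at most $Ck\,E(y^*)^p\le Ck^{1-p/2}$, by (2.3) and (6.2). ∎

**Claim III.** *Let $p=2$ and $k=\lfloor m/\log n\rfloor$. Then*
$$(\log k)^{-1/2}(Q-EQ,\ Q'-EQ')\to\sqrt{3/2}\,(\gamma_0Z_1,\gamma_1Z_2)$$
*in law, with independent standard normal $Z_1,Z_2$. If $\omega$ is Hölder continuous, then $EQ=\frac12\omega(0)s_n^2(0)\log k+o(\sqrt{\log n})$, and similarly for $Q'$.*

*Proof of Claim III.* Given the design, the squared Hellinger distance between the first $k$ labels and i.i.d. Bernoulli$(\theta)$ labels is at most $Ck\delta_n^2u_k^2$. Its mean is $O((k/m)^3)$. So the labels at the two edges can be coupled with two i.i.d. sequences, independent of each other and of the design, with failure probability $O((\log n)^{-3/2})$.

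For both versions of the labels, $\|Q\|_2\le C\log n$. The coupling therefore changes $Q$ by $O((\log n)^{1/4})$ in $L^1$. Since $\log k\asymp\log n$, we may assume i.i.d. labels.

With $f_{k+1}=0$ we have $Q=n\sum_{i=0}^k(f_i-f_{i+1})\int_0^{u_{i+1}}\omega$. Replacing $u_{i+1}$ by $i/n$ turns this into
$$\sum_{i=1}^k\omega_if_i,\qquad\omega_i=n\int_{(i-1)/n}^{i/n}\omega .$$
The $L^1$-error is at most $C\sum_i(Ef_i-Ef_{i+1})\sqrt{i+1}=O(1)$.

Let $\epsilon_n=\max_{i\le k}|\omega_i-\omega(0)|$, which tends to zero. By Lemma 2.1 (ii), resampling label $j$ changes $\sum_i(\omega_i-\omega(0))f_i$ by at most $2\epsilon_n\max\{(\theta-z_j)_+,(\theta-z_j')_+\}$, where $z'$ is the new fit. By the Efron–Stein inequality, this sum has variance $O(\epsilon_n^2\log k)$. Its mean is $O(1)$ if $\omega$ is Hölder continuous.

It remains to treat $\sum_{i=1}^kf_i$, for which we use the face representation, in the spirit of Groeneboom and Pyke (1983). By (F3), the sum is distributed as $\sum_{j\le J}V_j$, where $\ell_1,\dots,\ell_J$ are the cycle lengths. Given these, the $V_j$ are independent, and $V_j$ is $1/\ell_j$ times the squared negative part of a centered binomial$(\ell_j,\theta)$ variable.

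By the Berry–Esseen and Hoeffding inequalities, $V_j$ has bounded third moment, mean $\frac12s_n^2(0)+O(\ell_j^{-1/3})$ and variance $\frac54s_n^4(0)+O(\ell_j^{-1/3})$. Also $E\sum_j\ell_j^{-1/3}\le\sum_\ell\ell^{-4/3}<\infty$.

Finally, $EJ=\log k+O(1)$, and $(J-\log k)/\sqrt{\log k}$ is asymptotically standard normal. Lyapunov's theorem, applied given the cycle lengths, yields asymptotic normality with variance $(\frac54+\frac14)s^4(0)\log k$. The mean is $\frac12s_n^2(0)\log k+O(1)$. ∎

**Claim IV.** *If $p>2$, then $nL_n(\mathcal B^c)\to\mathcal R$ in law, and the means converge.*

*Proof of Claim IV.* Fix $k$. The first and last $k$ labels, and the neighboring spacings multiplied by $n$, converge jointly to independent Bernoulli and standard exponential variables. The sum $Q+Q'$ is bounded in $L^2$, so its law and mean converge.

In the limit, $z_i$ decreases to $z_i^\infty$ as $k\to\infty$, and $Ef_i\le Ci^{-p/2}$ is summable. The limits of $Q+Q'$ therefore increase to $\mathcal R$ and converge in $L^1$. By Claim II, the error for fixed $k$ is at most $Ck^{1-p/2}+o(1)$. ∎

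**Proof of (i)(a).** By Donsker's theorem and the Glivenko–Cantelli theorem, the polygonal version of
$$u\mapsto n^{-1/2}\sum_{j\le nu}(Y_{(j)}-\lambda_n(0))$$
converges in law to $\mathbb Y_\zeta$ in $C[0,1]$. Pass to an almost surely convergent version. The slopes of the convex minorants then converge almost everywhere and boundedly on each interval $[\eta,1-\eta]$.

Also $\nu([0,u])/n\to u$ and $\sqrt n(\lambda_n-\lambda_n(0))\to\sqrt\zeta\Lambda$ uniformly. Hence $n^{p/2}L_n([\eta,1-\eta])$ converges to the corresponding part of $\mathcal L_\zeta$. By (2.3), the rest has mean at most $C\eta^{1-p/2}$, and $n^{p/2}L_n$ is bounded in $L^2$. Let $\eta\to0$.

**Proof of (i)(b).** For $p=1$, Proposition 2.3 shows that the centered edges are $O_P(h^{1/8}d)$. For $1<p<2$, (2.3) gives $EL_n(\mathcal B^c)\le Chr^p=o(d)$. Claim I completes the proof.

**Proof of (ii) and (iii).** By passing to subsequences, we may assume that $N$ is bounded or tends to infinity. If $N$ is bounded, then $nEL_n(\mathcal B)\le Cn^{1-p/2}$, and the bulk is negligible.

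If $N\to\infty$, then $n(L_n(\mathcal B)-EL_n(\mathcal B))=ndT_n$. With probability tending to one, $Q$ and $Q'$ involve only labels outside $\mathcal B$. By Claim I, $T_n$ is asymptotically independent of them. Part (iii) now follows from Claim IV.

For (ii), $nd=N^{1/6}$ when $N\ge8$. The error in Claim II is $O(\log\log n)$, and
$$\log n-\log k=O(\log(1/h)+\log\log n)=o(\sqrt{v_n}).\tag{6.3}$$
So (ii) follows from Claims I and III. ∎

**Proof of Corollary 3.2.** Let $\zeta_k\to\infty$ or $\zeta_k\to0$. Take $\lambda_n=\theta+\delta_n\Lambda$, where $\theta(1-\theta)=s^2$. By (i)(a), we can choose increasing $n_k$ such that $\delta_{n_k}=(\zeta_k/n_k)^{1/2}\to0$ and the law and mean of $n_k^{p/2}L_{n_k}$ are within $1/k$ of those of $\mathcal L_{\zeta_k}$. Now apply Theorem 3.1 (i) along $(n_k)$. ∎

## 7 Proof of Theorem 3.3

**Lemma 7.1.** *Let $\beta$ range over a compact subset of $(0,\infty)$. Let $\varphi$ be absolutely continuous with $\varphi(0)=0$ and $|\varphi(t)|\le a(1+|t|)^2$ on $[-K,K]$, where $a^2K^5\le1$. For $g(t)=\beta t+\varphi(t)$,*
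$$E|\Xi^{[-K,K]}(1,g)|^p=\beta^{p/3}E|\xi(0)|^p+\int_{-K}^KH(\beta,t)\varphi'(t)\,dt+O(a^2+e^{-cK^2}).$$
*The kernel $H$ does not depend on $\varphi$, is even in $t$, and satisfies $|H|+|\partial_\beta H|\le Ce^{-ct^2}$ uniformly in $K$.*

*Proof.* Let $E_\beta$ refer to the path $\mathbb Y(t)=W(t)+\beta t^2/2$. Regard $\Psi_k=|\Xi^{[-k,k]}|^p$ as a functional of the path on $[-k,k]$. Put $\Psi_0=0$ and $D_k=\Psi_k-\Psi_{k-1}$. By Lemma 5.1 and (5.1),
$$E_\beta D_k^2\le Ce^{-ck^2},\qquad E_\beta\Psi_K=\beta^{p/3}E|\xi(0)|^p+O(e^{-cK^2}).$$

Let $I_k=\int_{-k}^k\varphi\,dW$ and $\varsigma_k^2=\int_{-k}^k\varphi^2\le Ca^2k^5$. By the Cameron–Martin formula, the left-hand side in the lemma equals $\sum_{k\le K}E_\beta[D_ke^{I_k-\varsigma_k^2/2}]$. Since
$$\|e^{I_k-\varsigma_k^2/2}-1-I_k\|_2^2=e^{\varsigma_k^2}-1-\varsigma_k^2\le C\varsigma_k^4,$$
it equals $E_\beta\Psi_K+\sum_kE_\beta[D_kI_k]+O(a^2)$.

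Integration by parts gives $I_k=\int_{-k}^k\varphi'(t)(W(k\operatorname{sgn}t)-W(t))\,dt$. So the expansion holds with
$$H(\beta,t)=\sum_{|t|\le k\le K}E_\beta\big[D_k\big(W(k\operatorname{sgn}t)-W(t)\big)\big].$$
Time reversal preserves the law of the path and almost surely preserves each $\Psi_k$. Hence $H$ is even in $t$.

Write $W(t)=\mathbb Y(t)-\beta t^2/2$ and differentiate the Cameron–Martin density in $\beta$. Each summand and its derivative are then bounded by a polynomial in $k$ times $(E_\beta D_k^2)^{1/2}$. This gives the bounds on $H$. ∎

Let $N\to\infty$. The function $b_n=\Lambda_n'=(\Phi_0'(\delta_n\,\cdot)/p_X)\circ F^{-1}$ lies between positive constants. So all points of $I=[2Kh,1-2Kh]$ are regular. The set $\mathcal B\setminus I$ contributes $O(Khr^p)=o(d)$ to $EL_n$.

Let $\bar b$ be a function that also lies between positive constants, and suppose that
$$\Big|\int_0^t(b_n(u+hx)-\bar b(u))\,dx\Big|\le a(1+|t|)^2\quad(u\in I,\ |t|\le K),\qquad a^2K^5\to0.\tag{7.1}$$
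Apply Lemma 5.2, and then Lemma 7.1 to $g_u/s_n(u)$ with $\beta=\bar b(u)/s_n(u)$. This gives
$$\frac{EL_n(\mathcal B)}{r^p}=E|\xi(0)|^p\int_0^1(s_n^2\bar b)^{p/3}\omega\,du+\Pi+O(a^2)+o(h^{1/2}),\tag{7.2}$$
where
$$\Pi=\int_{-K}^K\int_I\Theta(u,t)\big(b_n(u+ht)-\bar b(u)\big)\,du\,dt,\qquad\Theta(u,t)=\omega(u)s_n(u)^{p-1}H\Big(\frac{\bar b(u)}{s_n(u)},t\Big).$$
For $\bar b=b_n$, the first term of (7.2) is $\mu_n$. Since $r^{12\alpha}/h^3=n^{1-4\alpha}\delta_n^{2+4\alpha}$, condition (3.1) means $r^\alpha=o(h^{1/4})$.

**Proof of (i).** Let $\varpi$ be the sum of the moduli of continuity of $b_n$, $s_n$ and $\omega$ at distance $h$. Then $\varpi\le Cr^\alpha+o(h^{1/4})=o(h^{1/4})$. With $\bar b=b_n$, (7.1) holds with $a=C\varpi$.

Since $\Theta$ is even in $t$, we may combine $t$ and $-t$. A shift of variable gives, for $t>0$,
$$\begin{aligned}&\int_I\Theta(u,t)\big(b_n(u+ht)+b_n(u-ht)-2b_n(u)\big)\,du\\&\quad=-\int_I\big(\Theta(u+ht,t)-\Theta(u,t)\big)\big(b_n(u+ht)-b_n(u)\big)\,du+O(hte^{-ct^2}).\end{aligned}$$
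The last integral is $O(\varpi^2(1+t)^2e^{-ct^2})$. Hence $\Pi=O(\varpi^2+h)$, and $EL_n(\mathcal B)=r^p\mu_n+o(d)$. If $p\ge2$ and $N$ is bounded, both $EL_n(\mathcal B)$ and $r^p\mu_n$ are negligible.

For $p<2$ the edges have mean $O(hr^p)=o(d)$. For $p>2$ use Claim IV. For $p=2$ use Claims II and III and (6.3). There $s_n^2(j)$ may be replaced by $s^2(j)$. Indeed, either $\delta_n\le n^{-1/4}$ and the error is $O(\delta_n\log n)$, or $N\ge\sqrt n$ and $\log n=o(\sqrt{v_n})$. ∎

**Proof of (ii).** Since (3.1) fails, $\alpha\le1/4$, and $r^\alpha\ge ch^{1/4}$ along a subsequence. Fix a large constant $M$. For terms $n_1<n_2<\dots$ of this subsequence, put $\ell_j=r_{n_j}/M$ and $\epsilon_j=\ell_j^\alpha$. We choose the $n_j$ to grow so fast that
$$\ell_{j+1}\le\ell_j/2,\qquad\sum_j\epsilon_j\le\tfrac12,\qquad\sum_{i>j}\epsilon_i\le\epsilon_j^3,\qquad\sum_{i<j}\ell_i^{\alpha-1}\le\log N_{n_j}.$$
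On a neighborhood of the relevant interval, define $\Phi_0$ by $\Phi_0(0)=1/2$ and
$$\Phi_0'(x)=c_0\Big(1+\sum_j\epsilon_j\cos(x/\ell_j)\Big).$$
Here $c_0>0$ is small and depends only on $\sup_n\delta_n$. The series is lacunary, so $\Phi_0'$ is $\alpha$-Hölder. Its values lie in $[c_0/2,3c_0/2]$.

Let $n=n_j$ and $\epsilon=\epsilon_j$. Then $\epsilon^2\ge cM^{-2\alpha}h^{1/2}$ and $\epsilon\le Ch^\alpha$. We can write
$$b_n(u)=\bar b(u)+c_0\epsilon\cos\big(M(u-\tfrac12)/h\big)+O(\epsilon^3),$$
where $\bar b$ collects the constant and the terms with $i<j$. Its Lipschitz constant is $O(K)$.

Integrating the cosine shows that (7.1) holds with $a=C\epsilon/M$ for large $j$. Integration by parts in $u$ gives $\Pi=O(Kh+\epsilon^3)=o(\epsilon^2)$. By (7.2),
$$r^{-p}EL_n\ge E|\xi(0)|^p\int_0^1(s_n^2\bar b)^{p/3}du-C\epsilon^2/M^2-o(\epsilon^2).$$

On the other hand, $x\mapsto x^{p/3}$ is strictly concave. Expand $b_n^{p/3}$ to second order around $\bar b$. The linear term integrates to $o(\epsilon^2)$, so
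$$\mu_n\le E|\xi(0)|^p\int_0^1(s_n^2\bar b)^{p/3}du-c\epsilon^2+o(\epsilon^2).$$
The constants $c$ and $C$ in these two displays do not depend on $M$. For large $M$ we obtain $EL_n-r^p\mu_n\ge\frac c2\epsilon^2r^p$ along $(n_j)$. This is at least a positive multiple of $d$. ∎

## 8 Proof of Theorem 3.4

We first show that small changes of the sample size do not matter.

**Lemma 8.1.** *Add $k\le n^{3/5}$ independent observations to the sample, and let $\hat\lambda_n^+$ be the new NPMLE. Then $\int_0^1|\hat\lambda_n^+-\hat\lambda_n|=o_P(n^{-1/2})$. This holds uniformly in $k$ and in nondecreasing $\lambda_n$ with values in a fixed compact subset of $(0,1)$.*

*Proof.* Let $B_1,\dots,B_J$ be the intervals of constancy of $\hat\lambda_n$, with values $\theta_l$. We claim that $J=O_P(n^{1/3}\log n)$.

Partition $[0,1]$ into $O(n^{1/3})$ intervals of length at most $n^{-1/3}$, on each of which $\lambda_n$ varies by at most $n^{-1/3}$. On $\mathcal D_n$, each contains at most $2n^{2/3}$ design points. The likelihood ratio of its labels with respect to suitable i.i.d. labels thus has bounded second moment. By (F3) and the Cauchy–Schwarz inequality, the local fit takes $O(\log n)$ values in expectation. By Lemma 2.1 (i), the global fit takes no more values at these design points. This proves the claim.

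Let $P_l$ be the largest absolute partial sum of $Y-\theta_l$ over the new points in $B_l$, taken from left to right. Over the old points in $B_l$, the partial sums of $Y-\theta_l$ are nonnegative and end at zero. Let $z$ be the isotonic regression of all labels in $B_l$, and let $S$ denote the partial sums of $Y-\theta_l$ over all points in $B_l$. Then
$$\sum_i|z_i-\theta_l|=S_{\rm last}-2\min S\le3P_l .$$

The new fit is the isotonic regression of the concatenated vectors $z$. By Lemma 2.1 (ii), isotonic regression is an $\ell^1$-contraction, and it fixes the values of $\hat\lambda_n$. So the sum of $|\hat\lambda_n^+-\hat\lambda_n|$ over all design points is at most $3\sum_lP_l$.

Given the old sample, Doob's inequality bounds the mean of $\sum_lP_l$ by
$$C\sum_l\sqrt{k|B_l|}+k\int|e_n|\le C\sqrt{kJ}+k\int|e_n| .$$
Lemma 2.2 with $u'-u=n^{-1/3}$ gives $E\int|e_n|\le Cn^{-1/3}$. The largest spacing is $O_P(n^{-1}\log n)$. Altogether, the integral in the lemma is $O_P(n^{-8/15}\log^{3/2}n)$. ∎

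Proposition 2.3 shows that $\sqrt n(L_n-EL_n)$ is bounded in $L^4$. In particular, $\sigma_n^2$ is bounded.

Fix an integer $M$ and let $I_j=[(j-1)/M,j/M]$. Generate the sample from multinomial counts and independent infinite sequences of observations in the $I_j$. Let $\tilde L_j$ be the loss on $I_j$ of the NPMLE based on the first $\lfloor n/M\rfloor$ observations of the $j$th sequence. The $\tilde L_j$ are independent.

Let $G$ be the $\eta$-neighborhood of the points $j/M$, $0\le j\le M$. By Lemma 2.2 and the growth assumption on $\lambda_n$, the estimator $\hat\lambda_n$ is non-constant on every fixed interval with probability tending to one. By (2.2), it then agrees with $\hat\lambda^{I_j}$ on $I_j\setminus G$. The counts are $n/M+O_P(\sqrt n)$, so Lemma 8.1, rescaled to $I_j$, gives
$$L_n(G^c)-\sum_j\tilde L_j(G^c)=o_P(n^{-1/2}).$$
Both terms have variance $O(1/n)$. Hence their means differ by $o(n^{-1/2})$.

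By Proposition 2.3, the centered contributions of $G$ are at most $C_M\eta^{1/8}n^{-1/2}$ in $L^4$. Letting $\eta\to0$, we find that
$$\sqrt n(L_n-EL_n)-\sum_{j=1}^M\sqrt n(\tilde L_j-E\tilde L_j)\to0$$
in probability. By the fourth-moment bounds, this also holds in $L^2$.

After rescaling, Proposition 2.3 bounds the $L^4$-norm of each summand by $CM^{-1/2}$, with $C$ independent of $M$. Their third absolute moments therefore sum to at most $CM^{-1/2}$. By Lindeberg's replacement argument,
$$\big|Ee^{ix\sqrt n(L_n-EL_n)}-e^{-x^2\sigma_n^2/2}\big|\le C|x|^3M^{-1/2}+o(1).$$
Let $M\to\infty$. The theorem follows by considering subsequences along which $\sigma_n^2$ converges. ∎

## Appendix: Proofs of Section 2

**Proof of Lemma 2.1.** (i) By (2.1), the number of indices with $\hat y_i\le v$ is the largest minimizer of $l\mapsto S_l-vl$. For $\hat y_a\le v<\hat y_{a'}$, this minimizer lies in $\{a,\dots,a'-1\}$. That set is the index range of the cumulative sum diagram of the subvector. So for these $v$ we have $\hat y_i\le v$ if and only if $z_i\le v$. Since $\hat y_a\le\hat y_i\le\hat y_{a'}$, the formula follows.

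(ii) Isotonic regression is monotone in $y$ and preserves the sum, so $\sum|\Delta_i|=|t|$. By (i), $\hat y_i=z_i\wedge\hat y_j$ for $i<j$ and $\hat y_i=z_i'\vee\hat y_j$ for $i>j$. Here $z$ and $z'$ are nondecreasing and do not depend on $y_j$. The other assertions can be read off from these formulas. ∎

**Proof of Lemma 2.2.** Let $k=\nu((u,u'])\ge1$. Let $\Sigma_l$ be the sum of the centered labels at the last $l$ design points up to $u'$. By (2.1), either $\hat\lambda^J(u)=0$ or
$$\hat\lambda^J(u)\le\lambda_n(u')+\max_{l\ge k}\Sigma_l/l .$$
By Hoeffding's lemma, $\exp(4x\Sigma_l-2x^2l)$ is a supermartingale under $P^X$. It exceeds $e^{2kx^2}$ if $\Sigma_l>xl$ for some $l\ge k$. The maximal inequality gives the first conditional bound, and the second is symmetric.

Both events are empty for $x>1$. For $x\le1$, average over the binomial count and use $1-e^{-2x^2}\ge x^2/2$. ∎

**Proof of Proposition 2.3.** Let $\hat\lambda^-$ be the NPMLE without the last observation $(U,Y)$, and let $\Delta=|\hat\lambda_n-\hat\lambda^-|$. Inserting $U$ with the artificial label $\hat\lambda^-(U)$ does not change the fitted function. Now change this label to $Y$. By Lemma 2.1 (ii), the values of $\Delta$ at the design points sum to at most one, and the superlevel sets of $\Delta$ are intervals containing $U$.

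Let $j$ be the rank of $U$, and let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator. Integrating over the superlevel sets gives, for $f\ge0$,
$$\int\Delta f\le\mathcal Mf(U)\int\Delta,\qquad\int\Delta\le D^*:=\max_{a\le j\le a'}\frac{u_{a'+1}-u_a}{a'-a+1}.$$
The spacings are exchangeable and independent of $j$, so their running averages from $j$ in either direction form reverse martingales. Doob's inequality gives $\|D^*\|_8\le C/n$.

Deleting the last observation thus changes $L_n(G)$ by at most $CD^*\,\mathcal M(1_G\bar e^{\,p-1})(U)$. The variable $U$ is uniform and independent of $\bar e$. By Hölder's inequality and the $L^8$-boundedness of $\mathcal M$, this change has $L^4$-norm at most
$$Cn^{-1}\Big(\int_GE\,\bar e^{\,8(p-1)}\Big)^{1/8}.$$
Each of the $n$ increments of the Doob martingale of $L_n(G)$ has at most twice this norm. Burkholder's inequality proves the first assertion.

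For (2.4), suppose that $(u,u+t]$ contains $k\ge1$ of the first $n-1$ design points. At each such point $x$ we have
$$\hat\lambda_n(u)\le\hat\lambda_n(x)\le\hat\lambda^-(u+t)+\Delta(x).$$
Averaging gives $\hat\lambda_n(u)\le\hat\lambda^-(u+t)+1/k$, whatever observation is added. The lower bound is symmetric. Now apply Lemma 2.2 to $\hat\lambda^-(u\pm t)$, and use $\|1\wedge k^{-1}\|_q\le C_q(nt)^{-1/2}$ for the binomial count $k$. ∎
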